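\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\imi}{\mathsf{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ga}[1]{\langle #1\rangle}
\newcommand{\fo}[2]{\langle #1;#2\rangle}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ord}{\operatorname{ord}}

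\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\title[The Yang--Baxter relation and five term relations]{The Yang--Baxter relation, five term relations and gauge invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when the Faddeev--Volkov weights built from two unimodular functions $f,g$ on a self-dual LCA group $A$ satisfy the Yang--Baxter relation. Any factorization $f(\bp)g(\bq)=u(\bq)h(\bp+\bq)v(\bp)$ is sufficient. We prove that such a factorization is also necessary under two non-degeneracy conditions, neither of which can be omitted. Every solution gives a gauge invariant IRF-model for every closed subgroup $B\subset A$. This extends a theorem of Kashaev, which requires a quantum dilogarithm, the equality $B=B^\perp$ and an auxiliary bi-character. Among the new solutions are some over finite cyclic groups, where quantum dilogarithms do not exist.
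\end{abstract}
\maketitle

\section{Introduction}

The quantum dilogarithm \cite{FK,Faddeev} is behind many integrable lattice models and operator identities, see e.g.\ \cite{FV,BMS,Volkov}. Its definition over self-dual locally compact Abelian (LCA) groups \cite{AK} has led to solutions of the Yang--Baxter relation \cite{K15} and of the tetrahedron equation \cite{BKMS}, to examples over local fields \cite{GK}, and to a modified notion for finite groups \cite{RW}. In \cite{K15,BKMS}, integrability is deduced from the axioms of a quantum dilogarithm. Here we ask what the Yang--Baxter relation actually requires.

Let $A$ be a self-dual LCA group with Gaussian exponential $\ga{x}$, Fourier kernel $\fo{x}{y}$ and Heisenberg operators $\bp,\bq$; the definitions are recalled in Section~\ref{sec2}. The basic case is $A=\R$ with $\ga{x}=e^{\pi\imi x^2}$. A quantum dilogarithm is a function $\phi$ from $A$ to the unit circle $\T$ subject to the inversion relation
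\begin{equation}\label{inv}
\phi(x)\phi(-x)=\mathrm{const}\cdot\ga{x}
\end{equation}
and to the five term relation
\begin{equation}\label{pent}
\phi(\bp)\phi(\bq)=\phi(\bq)\phi(\bp+\bq)\phi(\bp).
\end{equation}

\subsection{The Faddeev--Volkov weights and five term relations}
For a quantum dilogarithm $\phi$, Kashaev \cite[Proposition~2]{K15} proved that the weight $w_y(x)=\fo{x}{y}\phi(x-y)/\phi(x+y)$ satisfies
\begin{equation}\label{ybe0}
w_x(\bp)\,w_{x+y}(\bq)\,w_y(\bp)=w_y(\bq)\,w_{x+y}(\bp)\,w_x(\bq).
\end{equation}
His main result \cite[Proposition~4]{K15} converts this into an interaction-round-a-face (IRF) model with gauge symmetry. It needs a closed subgroup $B$ equal to its annihilator $B^\perp$, and a bi-character $\chi$ with $\chi(x,y)\chi(y,x)=\fo{x}{y}$.

We allow two functions $f,g\colon A\to\T$ in place of $\phi$, and rapidities in $A^2$ in place of $A$. We drop \eqref{inv}, and we replace \eqref{pent} by the existence of arbitrary functions $u,h,v\colon A\to\T$ with
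\begin{equation}\label{five}
f(\bp)g(\bq)=u(\bq)h(\bp+\bq)v(\bp).
\end{equation}
Our main result, Theorem~\ref{main}, says that \eqref{five} implies the Yang--Baxter relation, and that the Yang--Baxter relation implies \eqref{five} for every pair $(f,g)$ which is regular and indecomposable. For $A=\R^n$, these conditions amount to the following: on some open set, the Fourier transform of $f(s)g(t)/\fo{s}{t}$ is a non-zero square integrable function. No continuity or asymptotic behaviour of $f$ and $g$ is assumed. Theorem~\ref{irf} then gives the gauge invariant IRF form of the Yang--Baxter relation for an arbitrary closed subgroup, with no bi-character.

One would like the Yang--Baxter relation and \eqref{five} to be equivalent unconditionally. We show that this is false: neither of the two conditions can be omitted, even for a single function satisfying \eqref{inv}. We do not know whether regularity can be omitted for such a function on the particular group $\R$.

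Five term relations with distinct functions occur for cyclic dilogarithms in \cite{FK}, and relation \eqref{five} over $\R$ is studied in \cite{K14}. The idea of reading a star-triangle relation as the commutativity of a family of operators is due to Isaev \cite{Isaev}, who used it for powers of $\bp^2$ and $\bq^2$. We know of no earlier result deriving \eqref{five} from the Yang--Baxter relation for general functions.

Section~\ref{sec2} treats the operator form of the Yang--Baxter relation and Section~\ref{sec3} its IRF form. The examples and counterexamples are in Section~\ref{sec4}.

\section{The operator form of the Yang--Baxter relation}\label{sec2}

Groups are second countable, and functions are measurable and taken up to null sets. We fix an LCA group $A$ and a continuous even function $\ga{\cdot}\colon A\to\T$ such that $\fo{x}{y}\equiv\ga{x+y}/(\ga{x}\ga{y})$ is a bi-character identifying $A$ with its dual. The Haar measure is chosen so that the operator $\bF$ with kernel $\fo{x}{y}$ is unitary in $L^2(A)$. As in \cite{K15}, $w(\bq)$ denotes multiplication by a bounded function $w$, and
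\[
w(\bp)\equiv\bF w(\bq)\bF^*,\qquad w(\bp+\bq)\equiv\ga{\bq}^*w(\bp)\ga{\bq}.
\]
Each of these three families is a maximal Abelian von Neumann algebra. We denote the last one by $\cM$. They are generated by the representations
\[
\bQ(s)\equiv\fo{s}{\bq},\qquad \bP(s)\equiv\fo{s}{\bp},\qquad
\bR(s)\equiv\fo{s}{\bp+\bq}=\ga{s}\bQ(s)\bP(s)
\]
of $A$, and we have
\begin{equation}\label{shift}
\begin{gathered}
\bP(s)w(\bq)=w(\bq+s)\bP(s),\qquad \bQ(s)w(\bp)=w(\bp-s)\bQ(s),\\
\bQ(s)w(\bp+\bq)=w(\bp+\bq-s)\bQ(s).
\end{gathered}
\end{equation}

A \emph{Weyl pair} is a pair $(\bS_1,\bS_2)$ of strongly continuous unitary representations of $A$ in a separable Hilbert space with $\bS_1(s)\bS_2(t)=\fo{s}{t}\bS_2(t)\bS_1(s)$. Examples are $(\bP,\bQ)$, $(\bR,\bQ)$ and $(\bP,\bR)$. By the Stone--von Neumann--Mackey theorem \cite{Mackey}, every Weyl pair is unitarily equivalent to a multiple of $(\bP,\bQ)$. If one member generates a maximal Abelian algebra, the multiplicity is one. Hence:
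\begin{itemize}
\item[(U)] If two Weyl pairs have the same second member, and this member generates a maximal Abelian algebra, then their first members are conjugate by a unitary element of that algebra.
\end{itemize}

\subsection{A commutativity criterion}
For $f\colon A\to\T$ and rapidities $\alpha=(\alpha',\alpha'')$, $\beta=(\beta',\beta'')$ in $A^2$, put
\begin{equation}\label{weight}
w^f_{\alpha\beta}(x)\equiv\frac{f(x+\beta''-\alpha')}{f(x+\alpha''-\beta')}\fo{x}{\alpha'-\beta'}.
\end{equation}

\begin{definition}
Two functions $f,g\colon A\to\T$ form a \emph{Yang--Baxter pair} if
\begin{equation}\label{ybe}
w^f_{\alpha\beta}(\bp)\,w^g_{\alpha\gamma}(\bq)\,w^f_{\beta\gamma}(\bp)
=w^g_{\beta\gamma}(\bq)\,w^f_{\alpha\gamma}(\bp)\,w^g_{\alpha\beta}(\bq),
\quad\forall\alpha,\beta,\gamma\in A^2.
\end{equation}
\end{definition}

Relation \eqref{ybe0} is the case where $f=g=\phi$ and the rapidities lie on the diagonal of $A^2$. From now on we write
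\[
\bX\equiv f(\bp)g(\bq),\qquad \bG(s)\equiv\bQ(s)\bX\bP(s)\bX^*.
\]

\begin{proposition}\label{comm}
The pair $(f,g)$ is a Yang--Baxter pair if and only if the operators $\bG(s)$, $s\in A$, commute with each other. If $2A$ is dense in $A$, it suffices to impose \eqref{ybe} for diagonal rapidities.
\end{proposition}

\begin{proof}
The Weyl relation gives
\begin{equation}\label{free}
\bP(x)\bQ(x+y)\bP(y)=\bQ(y)\bP(x+y)\bQ(x).
\end{equation}
For $a_1,a_2,a_3\in A$, put $f_j=f(\bp+a_j)$ and $g_j=g(\bq+a_j)$, and consider the equality
\begin{equation}\label{red}
\frac{f_2}{f_1}\,\frac{g_3}{g_1}\,\frac{f_3}{f_2}=\frac{g_3}{g_2}\,\frac{f_3}{f_1}\,\frac{g_2}{g_1}.
\end{equation}
By \eqref{shift}, its validity is not affected by constant shifts of $\bp$ and $\bq$.

Take $(a_1,a_2,a_3)=(\alpha'+\alpha'',\beta'+\beta'',\gamma'+\gamma'')$, and move the three Fourier kernels in each side of \eqref{ybe} to the right. They cancel by \eqref{free} with $x=\alpha'-\beta'$, $y=\beta'-\gamma'$. What remains is \eqref{red} with $\bp-\alpha'-\beta'$ and $\bq-\beta'-\gamma'$ in place of $\bp$ and $\bq$.

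Next, introduce two representations of $A$:
\begin{equation}\label{UV}
\begin{aligned}
\bU(s)&\equiv f(\bp)^*\bQ(s)f(\bp)=\frac{f(\bp-s)}{f(\bp)}\bQ(s),\\
\bV(s)&\equiv g(\bq)\bP(s)g(\bq)^*=\frac{g(\bq)}{g(\bq+s)}\bP(s).
\end{aligned}
\end{equation}
For $s=a_1-a_2$ and $t=a_2-a_3$, the same procedure turns the equality
\begin{equation}\label{verma}
\bU(s)\bV(s+t)\bU(t)=\bV(t)\bU(s+t)\bV(s)
\end{equation}
into \eqref{red} with $\bp-a_1$ and $\bq-a_3$ in place of $\bp$ and $\bq$. Equality \eqref{verma} says that $\bU(s)\bV(s)$ commutes with $\bV(t)\bU(t)=(\bU(-t)\bV(-t))^{-1}$. Since
\begin{equation}\label{GUV}
\bU(s)\bV(s)=f(\bp)^*\bG(s)f(\bp),
\end{equation}
the first assertion follows. Diagonal rapidities give all $s,t\in2A$, so the second one follows from the strong continuity of $\bG$.
\end{proof}

\subsection{Equivalence with a five term relation}
Put $\bK\equiv\bX\bF$. Its kernel
\begin{equation}\label{kernel}
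K(x,y)=\int_{A^2}\frac{f(s)g(t)}{\fo{s}{t}}\fo{x}{s}\fo{t}{y}\dd s\dd t
\end{equation}
is a tempered distribution on $A^2$ in the sense of Bruhat \cite{Bruhat}.

\begin{definition}
The pair $(f,g)$ is \emph{regular} if the restriction of $K$ to some open subset of $A^2$ is a non-zero square integrable function. It is \emph{decomposable} if $\bX^*1_E(\bq)\bX$ is a function of $\bp$ for some set $E\subset A$ which is invariant under an open subgroup and is neither null nor of full measure.
\end{definition}

Over a finite group every pair is regular. Over $\R^n$ every pair is indecomposable.

\begin{theorem}\label{main}
Let $f,g\colon A\to\T$ be measurable.
\begin{itemize}
\item[(i)] If \eqref{five} holds for some $u,h,v\colon A\to\T$, then $(f,g)$ is a Yang--Baxter pair.
\item[(ii)] If $(f,g)$ is a regular indecomposable Yang--Baxter pair, then \eqref{five} holds for some $u,h,v\colon A\to\T$.
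\end{itemize}
\end{theorem}

\begin{proof}
(i) By \eqref{five} and \eqref{shift},
\begin{equation}\label{inM}
u(\bq)^*\bG(s)u(\bq)=h(\bp+\bq-s)\,\bQ(s)\bP(s)\,h(\bp+\bq)^*\in\cM.
\end{equation}
So the operators $\bG(s)$ commute, and Proposition~\ref{comm} applies.

(ii) Let $\cA$ be the von Neumann algebra generated by the $\bG(s)$. It is Abelian by Proposition~\ref{comm}. Write
\[
\bP'(t)\equiv\bX\bP(t)\bX^*=\bK\bQ(t)\bK^*=\bQ(-t)\bG(t),\qquad \tau_t(a)\equiv\bQ(t)a\bQ(-t).
\]
We have $\tau_t(\bG(s))=\bG(s+t)\bG(t)^*$, so $\tau$ is an action of $A$ on $\cA$. We shall show that $\cA$ contains a representation forming a Weyl pair with $\bQ$. It is obtained by Fourier transformation along $\tau$, as in the theory of integrable actions \cite{CT}.

\emph{Step 1: a Hilbert--Schmidt operator.}
Let $O$ be an open set as in the definition of regularity, and let $(x_0,y_0)\in O$ belong to the support of $K$. Choose Schwartz--Bruhat functions $r$ and $b$ on $A$ with $r(x_0+y_0)b(y_0)\ne0$, whose supports are compact and so small that $r(x+y)b(y)$ is supported in $O$. Write $r(x)=\int_A\rho(s)\fo{s}{x}\dd s$, and put
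\[
m\equiv\int_A\rho(s)\bG(s)\dd s\in\cA,\qquad L\equiv m\bK b(\bq).
\]
Since $\bG(s)\bK=\bQ(s)\bK\bQ(s)$, the kernel of $L$ is $L(x,y)=r(x+y)K(x,y)b(y)$. Thus $L$ is a non-zero Hilbert--Schmidt operator.

\emph{Step 2: an irreducible subspace.}
Let $\cZ$ be the algebra of operators commuting with $\bQ$ and $\bP'$, or equivalently with $\bQ$ and $\cA$. Each of its elements has the form $a(\bq)=\bK a'(\bq)\bK^*$, so $\cZ$ is Abelian. Such an element commutes with $m$, whence $a(\bq)L=La'(\bq)$ and $a(\bq)^*L=La'(\bq)^*$. Therefore $\cZ$ commutes with $LL^*$.

The operator $LL^*$ has a finite dimensional eigenspace with positive eigenvalue, and this eigenspace contains a common eigenvector of $\cZ$. The smallest projection $z=1_E(\bq)\in\cZ$ which fixes this vector is a minimal projection of $\cZ$, and $zL\neq0$. Consider the Abelian algebra $\cB\equiv z\cA$ acting in $L^2(E)$. By minimality of $z$,
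\begin{equation}\label{irr}
\text{every operator in $L^2(E)$ commuting with $\cB$ and $\bQ$ is a scalar.}
\end{equation}
In particular, every $\tau$-invariant element of $\cB$ is a scalar.

\emph{Step 3: integrability.}
Put $\xi\equiv\bK b\in L^2(A)$ and $e\equiv zm^*m\in\cB$. We have
\[
(m\bP'(t)\xi)(x)=(m\bK\bQ(t)b)(x)=\int_AL(x,y)\fo{t}{y}\dd y.
\]
On the other hand, commutativity of $\cA$ gives
\[
m\bP'(t)=\bQ(-t)\tau_t(m)\bG(t)=\bP'(t)\tau_t(m).
\]
By the Plancherel formula,
\begin{equation}\label{planch}
\int_A\langle\xi|\tau_t(e)\xi\rangle\dd t=\int_A\|zm\bP'(t)\xi\|^2\dd t=\|zL\|_{\mathrm{HS}}^2\in(0,\infty).
\end{equation}
Regard $\cB$ as an $L^\infty$-algebra. The elements $e_C\equiv\int_C\tau_t(e)\dd t$ increase with the compact set $C\subset A$. Their supremum is a $\tau$-invariant function with values in $[0,\infty]$, hence a constant $c$. By \eqref{planch}, $0<c<\infty$.

For $a\in\cB$ and $k\in A$, we can now define
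\[
M_k(a)\equiv\int_A\fo{k}{t}\tau_t(ae)\dd t\in\cB.
\]
Indeed, the integral over a relatively compact set disjoint from $C$ is bounded in absolute value by the function $\|a\|(c-e_C)$. So the integral converges strongly and uniformly in $k$, and it is strongly continuous in $k$. Moreover, $M_0(1)=c$.

\emph{Step 4: eigenoperators.}
Call $M\in\cB$ an eigenoperator of degree $k$ if $\tau_t(M)=\fo{-k}{t}M$ for all $t$. The operators $M_k(a)$ are examples. By \eqref{irr}, a non-zero eigenoperator is a multiple of a unitary operator in $L^2(E)$, and its degree determines it up to a scalar. The degrees of non-zero eigenoperators thus form a subgroup $\Lambda\subset A$. It is open, because $M_k(1)\ne0$ for $k$ near $0$.

Let $M$ be a unitary eigenoperator of degree $k$, extended by zero to $L^2(A)$. Then $M\bP(-k)$ commutes with $\bQ$, so $M=\mu(\bq)\bP(k)$ for some function $\mu$. The equalities $MM^*=M^*M=z$ read $|\mu(x)|^2=|\mu(x-k)|^2=1_E(x)$. Hence $E$ is $\Lambda$-invariant up to null sets. Indecomposability gives $z=1$ and $\cB=\cA$.

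Let $t_0\in\Lambda^\perp$. For $a\in\cA$ and $\eta\in L^2(A)$, the function $t\mapsto\langle\eta|\tau_t(ae)\eta\rangle$ is continuous and integrable, and its Fourier transform $\langle\eta|M_k(a)\eta\rangle$ vanishes outside $\Lambda$. So it has period $t_0$, and $\tau_{t_0}(ae)=ae$. Comparing with the case $a=1$, we get
\[
(\tau_{t_0}(a)-a)e=0,\quad\forall a\in\cA.
\]
Replace $a$ by $\tau_{-t}(a)$, apply $\tau_t$ and integrate over $t$. Since $c>0$, this yields $\tau_{t_0}(a)=a$. By \eqref{irr}, $\bQ(t_0)$ is a scalar, so $t_0=0$. As $\Lambda$ is closed, we conclude that $\Lambda=A$.

\emph{Step 5: a Weyl pair.}
Let $\Gamma$ be the Abelian group of unitary eigenoperators, with the strong topology. The degree is a homomorphism from $\Gamma$ onto $A$ with kernel $\T$. It is continuous because $M^*\tau_t(M)$ is jointly continuous in $(M,t)$. Near $0$ it has the continuous section $k\mapsto M_k(1)/\|M_k(1)\eta\|$, where $\eta$ is any unit vector. Thus $\Gamma$ is locally compact, and the identity character of $\T$ extends to a continuous character $\epsilon$ of $\Gamma$.

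Set $\bS(k)\equiv\epsilon(M)^{-1}M$ for any $M\in\Gamma$ of degree $k$. This is a well defined strongly continuous representation of $A$ with values in $\cA$, and $(\bS,\bQ)$ is a Weyl pair.

\emph{Step 6: the factorization.}
By (U), there is $u\colon A\to\T$ with $\bS(k)=u(\bq)\bR(k)u(\bq)^*$. Since $\bG(s)$ commutes with $\bS$, the operator $u(\bq)^*\bG(s)u(\bq)$ commutes with $\bR$. For $\bY\equiv u(\bq)^*\bX$ we have
\[
\bY\bP(s)\bY^*=\bQ(-s)\,u(\bq)^*\bG(s)u(\bq),
\]
so $(\bY\bP\bY^*,\bR)$ is a Weyl pair. By (U) again, there is $h\colon A\to\T$ such that $h(\bp+\bq)^*\bY$ commutes with $\bP$. This unitary operator is therefore of the form $v(\bp)$, which is \eqref{five}.
\end{proof}

\subsection{Recovering the quantum dilogarithm}
For Faddeev's function, the five term relation is a familiar limit of the Yang--Baxter relation. The same limit works over any group, and it gives a criterion for the five functions in \eqref{five} to coincide.

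\begin{proposition}
Let $\phi\colon A\to\T$ satisfy \eqref{inv}, and suppose that $\phi(\bq+b_n)\to1$ strongly for some sequence $b_n\in A$. Then $(\phi,\phi)$ is a Yang--Baxter pair if and only if \eqref{pent} holds.
\end{proposition}

\begin{proof}
One implication is Theorem~\ref{main}(i). For the other, put
\[
Z(a,b)\equiv\phi(\bq+b)^*\phi(\bp+a)\phi(\bq+b)\phi(\bp+a)^*.
\]
Take $a_3=b_n$ in \eqref{red}. In the limit we get $f_1^*f_2g_1^*f_2^*=g_2^*f_1^*g_2g_1^*$, that is, $Z(a_2,a_1)=Z(a_1,a_2)$. Shifting $\bq$ by $-a$ in $Z(0,a)=Z(a,0)$ and using \eqref{inv}, we obtain
\[
Z(0,0)=Z(a,-a)=\phi(a-\bq)\,\phi(\bp+\bq)\,\phi(a-\bq)^*\phi(\bp+a)^*.
\]
Along $a=b_n$, the right hand side tends strongly to $\phi(\bp+\bq)$.
\end{proof}

\section{The IRF form for an arbitrary closed subgroup}\label{sec3}

For a closed subgroup $C\subset A$, we equip $C$ and its dual group $A/C^\perp$ with dual Haar measures. To a bounded function $w$ on $A$ we associate the tempered distribution
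\begin{equation}\label{face}
W_C[w](a,b,c,d)\equiv\int_Cw(a-c+k)\fo{a+k}{d-b}\dd k.
\end{equation}
Up to the factor $\fo{a}{d-b}$, this is the Weil transform used in \cite{K15}. We view it as the weight of a face whose left, bottom, right and top corners carry the spins $a,b,c,d$. Directly from the definition, for $k,k'\in C$ and $l,l'\in C^\perp$,
\begin{equation}\label{quasi}
W_C[w](a+k',b+l',c+k,d+l)=\fo{k}{d-b}\fo{l-l'}{a}\,W_C[w](a,b,c,d).
\end{equation}

Fix any closed subgroup $B\subset A$, and put
\[
W_{\alpha\beta}\equiv W_B[w^f_{\alpha\beta}],\qquad W'_{\alpha\beta}\equiv W_{B^\perp}[w^g_{\alpha\beta}].
\]
Draw the square lattice diagonally, and attach the groups $B$ and $B^\perp$ to the sites of its two sublattices. A face gets the weight $W$ if its left and right corners carry $B$, and the weight $W'$ otherwise.

\begin{theorem}\label{irf}
Let $f,g\colon A\to\T$, and let $B\subset A$ be any closed subgroup. The phase factors \eqref{quasi} of the four faces around a site cancel when the spin at that site is translated by an element of the attached group. The IRF Yang--Baxter relation
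\begin{multline}\label{irfybe}
\int_{A/B^\perp}W_{\alpha\beta}(x_0,z,x_2,x_1)\,W'_{\alpha\gamma}(z,y_2,x_3,x_2)\,W_{\beta\gamma}(x_0,y_1,y_2,z)\dd z\\
=\int_{A/B}W'_{\beta\gamma}(x_1,z,x_3,x_2)\,W_{\alpha\gamma}(x_0,y_1,z,x_1)\,W'_{\alpha\beta}(y_1,y_2,x_3,z)\dd z
\end{multline}
holds for all $\alpha,\beta,\gamma\in A^2$ if and only if $(f,g)$ is a Yang--Baxter pair. In particular, it follows from \eqref{five}, and it is equivalent to the existence of a factorization \eqref{five} when $(f,g)$ is regular and indecomposable.
\end{theorem}

For fixed $x_0,x_3$, each side of \eqref{irfybe} is the kernel, from $(y_1,y_2)$ to $(x_1,x_2)$, of a product of three unitary operators defined in the proof. Relation \eqref{irfybe} is understood as the equality of these products.

\begin{proof}
Translate a spin by an element $k$ of its group, and let $b$ and $d$ be the spins at its lower left and upper left neighbours. By \eqref{quasi}, the faces to the left of, above, below and to the right of the site acquire the factors $\fo{k}{d-b}$, $\fo{-k}{d}$, $\fo{k}{b}$ and $1$. Their product is $1$.

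Fix $x_0,x_3\in A$. Let $\mathcal H$ be the space of functions $\Psi$ on $A^2$ such that
\[
\Psi(x_1+l,x_2+k)=\fo{l}{x_0}\fo{k}{x_1}\Psi(x_1,x_2),\quad\forall(l,k)\in B^\perp\times B,
\]
and $|\Psi|\in L^2(A/B^\perp\times A/B)$. The conditions are consistent because $\fo{k}{l}=1$, and a Borel section identifies $\mathcal H$ with $L^2(A/B^\perp\times A/B)$. The formulae
\begin{align*}
(\bS_1(t)\Psi)(x_1,x_2)&\equiv\fo{-t}{x_2}\Psi(x_1+t,x_2),\\
(\bS_2(t)\Psi)(x_1,x_2)&\equiv\fo{-t}{x_3}\Psi(x_1,x_2+t)
\end{align*}
preserve these conditions and define a Weyl pair in $\mathcal H$. Let $w\mapsto w[\bS_j]$ be the spectral calculus which sends the character $\fo{t}{\cdot}$ to $\bS_j(t)$.

For fixed $x_2$, the function $\fo{-x_0}{x_1}\Psi(x_1,x_2)$ of $x_1$ descends to $A/B^\perp$. So we have the $L^2$ Fourier expansion
\begin{align*}
\Psi(x_1,x_2)&=\int_B\fo{x_0+k}{x_1}\hat\Psi(k,x_2)\dd k,\\
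\hat\Psi(k,x_2)&=\int_{A/B^\perp}\fo{x_0+k}{-y}\Psi(y,x_2)\dd y.
\end{align*}
The operator $\bS_1(t)$ multiplies $\hat\Psi$ by $\fo{t}{x_0-x_2+k}$. Therefore $w[\bS_1]$ multiplies it by $w(x_0-x_2+k)$, that is,
\[
(w[\bS_1]\Psi)(x_1,x_2)=\int_{A/B^\perp}W_B[w](x_0,y,x_2,x_1)\Psi(y,x_2)\dd y.
\]
The same argument in the variable $x_2$ gives
\[
(w[\bS_2]\Psi)(x_1,x_2)=\int_{A/B}W_{B^\perp}[w](x_1,y,x_3,x_2)\Psi(x_1,y)\dd y.
\]
Thus \eqref{irfybe} is the equality
\[
w^f_{\alpha\beta}[\bS_1]\,w^g_{\alpha\gamma}[\bS_2]\,w^f_{\beta\gamma}[\bS_1]
=w^g_{\beta\gamma}[\bS_2]\,w^f_{\alpha\gamma}[\bS_1]\,w^g_{\alpha\beta}[\bS_2].
\]
It is equivalent to \eqref{ybe}, because $(\bS_1,\bS_2)$ is a non-zero multiple of $(\bP,\bQ)$.
\end{proof}

For $B=A$, the spins on one sublattice can be set to zero, and \eqref{irfybe} is the star-triangle relation. For $B=B^\perp$ and $f=g$, we have $W=W'$, so the model is homogeneous. If moreover a bi-character $\chi$ as in the Introduction exists, the IRF weight of \cite{K15} is
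\[
\frac{\chi(b,a)\chi(c,b)}{\chi(d,a)\chi(c,d)}\,W_{\alpha\beta}(a,b,c,d)
\]
with diagonal rapidities. The prefactor amounts to conjugating all operators by the function $\chi(x_1,x_0)\chi(x_2,x_1)\chi(x_3,x_2)$. Hence \cite[Proposition~4]{K15} is a special case of Theorem~\ref{irf}.

\section{Examples}\label{sec4}

\subsection{Quantum dilogarithms over $\R$ and $\R\times\Z/N\Z$}
Let $f=g=\phi$ be Faddeev's function $\Phi_{\mathsf b}$, with $\mathsf b$ such that it is unimodular on $\R$. The Gaussian integral shows that $\bF^*\ga{\bq}\bF$ is proportional to $\ga{\bq}^*\bF\ga{\bq}^*$. Together with \eqref{inv} and \eqref{pent}, this gives
\[
K(x,y)=\mathrm{const}\cdot\frac{\phi(x)\phi(y)}{\ga{x}\ga{y}}\,\overline{(\bF\phi)(x+y)}.
\]
Away from $x=0$, the distribution $(\bF\phi)(x)$ is a non-zero multiple of the smooth function $e^{-\pi\imi x^2}\Phi_{\mathsf b}(x+\imi(\mathsf b+\mathsf b^{-1})/2)$, see \cite{K14,BKMS}. So the pair is regular.

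Over $A=\R\times\Z/N\Z$, with $\fo{(x,m)}{(y,n)}=e^{2\pi\imi(xy-mn/N)}$, a quantum dilogarithm is constructed in \cite{AK}. The element $(1/\sqrt N,1)$ generates a subgroup $B=B^\perp$, and the IRF-model is obtained in \cite{K15} for odd $N$. For even $N$ there is no $\chi$, since $\chi((0,1),(0,1))$ would be an $N$-th root of unity with square $e^{-2\pi\imi/N}$. Theorem~\ref{irf} gives a homogeneous gauge invariant model for every $N$.

\subsection{Solutions over finite cyclic groups}
Radchenko and Wheeler \cite{RW} remark that the axioms \eqref{inv} and \eqref{pent} seem to have no interesting solutions over finite groups. In fact they have none if $A\ne0$. To see this, write $\phi(x)=\sum_kc_k\fo{k}{x}$, so that $\mu(k)\equiv|c_k|^2$ is a probability distribution. The coefficients of $\bP(n)$ in \eqref{pent} give
\[
c_n\frac{\phi(x+n)}{\phi(x)}=\sum_{k\in A}c_kc_{n-k}\ga{k}\fo{k}{x}.
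\]
By Parseval's identity, $\mu=\mu*\mu$. So the support of $\mu$ is a subgroup, and $c_0\ne0$. Averaging the equality with $n=0$ over $x$ gives $c_0=c_0^2$. Hence $\phi=1$, which contradicts \eqref{inv}.

Relation \eqref{five}, in contrast, has non-Gaussian solutions given by $\ell$-adic dilogarithms. Let $\ell\ge5$ be a prime, let $n\geq 1$, and put
\[
A=\Z_\ell/\ell^{2n}\Z_\ell,\qquad \psi(x)=e^{2\pi\imi x/\ell^{2n}},\qquad \ga{x}=\psi(x^2/2).
\]
For $c\in\Z_\ell$, define the power series
\[
\theta_c(x)\equiv\ell^{-1}\log(1-c+ce^{\ell x}),\qquad
L_c(x)\equiv\int_0^x\theta_c(y)\dd y=\sum_{j\ge1}\kappa_j(c)\frac{\ell^{j-1}x^{j+1}}{(j+1)!}.
\]
Here $\kappa_1=c$ and $\kappa_{j+1}=c(1-c)\kappa_j'$, so $\kappa_j\in\Z[c]$. The valuation of $\ell^{j-1}/(j+1)!$ is at least $3j/4-1$. Hence the coefficients of $L_c$ lie in $\Z_\ell$ and tend to zero, and $L_c(x)$ is congruent to $cx^2/2$ modulo $\ell$. In particular, $\phi_c(x)\equiv\psi(L_c(x))$ is well defined on $A$.

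\begin{proposition}
The function
\[
\phi(x)\equiv\phi_{1/2}(x)=\psi\Bigl(\frac{x^2}4+\frac{\ell x^3}{24}-\frac{\ell^3x^5}{960}+\cdots\Bigr)
\]
satisfies \eqref{inv}, and $(\phi,\phi)$ is a regular indecomposable Yang--Baxter pair.
\end{proposition}

\begin{proof}
Relation \eqref{inv} follows from $\theta_{1/2}(x)-\theta_{1/2}(-x)=x$. By \eqref{kernel},
\[
K(x,y)=\ell^{-2n}\sum_{s,t\in A}\psi(S),\qquad S=xs+L_{1/2}(s)-st+L_{1/2}(t)+ty.
\]
On each coset of $(\ell^nA)^2$, the function $S$ is affine modulo $\ell^{2n}$. The coset contributes $\psi(S)$ to $K(x,y)$ if the equations
\[
t=x+\theta_{1/2}(s),\qquad s=y+\theta_{1/2}(t)
\]
hold on it modulo $\ell^n$, and it contributes zero otherwise. Modulo $\ell$, these equations are linear with determinant $\pm3/4$. By Hensel's lemma, they have exactly one solution modulo $\ell^n$. Over $\Z_\ell$ they are linear in $e^{\ell s}$ and $e^{\ell t}$, with the solution
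\[
s=y+\theta_{1/3}(x)-\theta_{-1/3}(x+y),\qquad t=x+\theta_{1/3}(y)-\theta_{-1/3}(x+y).
\]
The corresponding critical value of $S$ is a power series in $x,y$ without constant term, and its partial derivatives are $s$ and $t$. Integrating, we find
\[
K(x,y)=\frac{\phi_{1/3}(x)\phi_{1/3}(y)}{\phi_{-1/3}(x+y)}\fo{x}{y}.
\]
The kernel of $\bQ(k)\bP(k)\bF$ is $\fo{k}{x+y}\fo{x}{y}$. So the unitary operator $\phi_{1/3}(\bq)^*\bX\phi_{1/3}(\bp)^*$ is a linear combination of the $\bQ(k)\bP(k)$, and it belongs to $\cM$. This is \eqref{five} with $u=v=\phi_{1/3}$, and Theorem~\ref{main}(i) applies. The pair is regular because $A$ is finite, and indecomposable because $K$ has no zeros.
\end{proof}

The subgroup $B=\ell^nA$ equals $B^\perp$ and is not a direct summand of $A$. Theorem~\ref{irf} gives a homogeneous gauge invariant IRF-model with $\ell^n$ states per site.

\subsection{A Gaussian counterexample}
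Suppose that $2A\ne0$, and let $f(x)=g(x)=1/\ga{x}$. Then
\[
\bX\bP(s)\bX^*=\ga{\bp}^*\bR(s)\ga{\bp}=\bQ(s),
\]
so $\bG(s)=\bQ(2s)$ and $(f,g)$ is a Yang--Baxter pair. A factorization \eqref{five} would give $\bQ(2s)\in\cM$ by \eqref{inM}, which is false when $2s\ne0$.

The case $A=\R$ shows that regularity cannot be omitted from Theorem~\ref{main}(ii). The case $A=\Z/3\Z$, $\ga{x}=e^{2\pi\imi x^2/3}$, shows the same for indecomposability, and there \eqref{inv} holds as well.

\subsection{An irreducible counterexample}
Regularity remains necessary if we assume \eqref{inv} and strengthen indecomposability to irreducibility of the family \eqref{UV}. Up to characters, our example is an infinite product of the $3$-adic quantum dilogarithms of \cite{GK}. The use of a restricted product to destroy regularity is borrowed from Baaj, Skandalis and Vaes \cite{BSV}.

Let $H$ be the restricted product of countably many copies of $\Q_3^\times$ with respect to the subgroups $1+3\Z_3$. Arithmetic operations are performed coordinatewise. The map $\sigma(c)\equiv(1+c)/2$ sends almost every element of $H$ into $H$. Put
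\[
A=\hat H\times H,\qquad \ga{(\omega,c)}=\omega(c),\qquad \phi(\omega,c)\equiv\omega(\sigma(c)).
\]

\begin{proposition}
The function $\phi$ satisfies \eqref{inv}, the pair $(\phi,\phi)$ is a Yang--Baxter pair, and only scalars commute with both $\bU$ and $\bV$. Nevertheless, there is no factorization \eqref{five}.
\end{proposition}

\begin{proof}
Relation \eqref{inv} follows from $\sigma(c)=c\,\sigma(1/c)$. We realize the irreducible Weyl pair in $L^2(H^2)$ by
\[
(\bP(\omega,c)\xi)(s,t)=\omega(s)\xi(s,ct),\qquad(\bQ(\omega,c)\xi)(s,t)=\omega(t)\xi(s/c,t).
\]
Then $\phi(\bp)$ is the substitution $t\mapsto\sigma(s)t$, and $\phi(\bq)$ is the substitution $s\mapsto s/\sigma(t)$. Introduce
\[
x=\frac{t}{\sigma(s)},\qquad y=\frac{s}{\sigma(t)},\qquad
\zeta=\frac{1+s+t}{st}=\frac{2+x}{xs}=\frac{2+y}{yt}=\frac4{xy}-1,
\]
where $\zeta$ takes values in the unrestricted product. In each factor, any two of $x_n,y_n,\zeta_n$ are birational coordinates. In particular, any two of $x,y,\zeta$ determine $(s,t)$ almost everywhere.

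By \eqref{UV}, $\bU(\omega,c)$ is $\omega(x)$ times the substitution $s\mapsto s/c$ at fixed $x$, which sends $\zeta$ to $c\zeta$. Likewise, $\bV(\omega,c)$ is $\omega(y)$ times the substitution $t\mapsto ct$ at fixed $y$, which sends $\zeta$ to $\zeta/c$. In the coordinates $(x,\zeta)$, therefore,
\begin{equation}\label{explicit}
(\bU(\omega,c)\bV(\omega,c)\xi)(x,\zeta)=\omega\Bigl(\frac4{1+c\zeta}\Bigr)\,\xi\Bigl(x\,\frac{1+c\zeta}{1+\zeta},\zeta\Bigr).
\end{equation}
These operators commute, so $(\phi,\phi)$ is a Yang--Baxter pair by \eqref{GUV} and Proposition~\ref{comm}.

An operator commuting with $\bU$ and $\bV$ commutes with all $\omega(x)$ and $\omega(y)$. So it is multiplication by a function on $H^2$, invariant under both families of substitutions. For almost every value of the other variables, its dependence on $(s_n,t_n)$ is through $x_n$ alone, and also through $y_n$ alone. Hence it does not depend on $(s_n,t_n)$. It is thus invariant under a dense subgroup of $H^2$, and so it is constant.

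Suppose that \eqref{five} holds. By \eqref{GUV} and \eqref{inM}, conjugation by $u(\bq)^*\phi(\bp)$ takes $\bU$ to $\bQ$ and takes the operators \eqref{explicit} into $\cM$. Those with $c=1$ generate all bounded functions of $\zeta$. So the $3$-adic valuation $\ord\zeta_n$ is taken to $N_n(\bp+\bq)$ for some function $N_n\colon A\to\Z$. Conjugation by $\bU(\omega,c)$ adds $\ord c_n$ to $\ord\zeta_n$. By \eqref{shift}, the function $N_n(\omega,c)+\ord c_n$ on $A$ is then translation invariant, and so it equals a constant $k_n$.

For each $c\in H$ we have $\ord c_n=0$ for large $n$. It follows that the projections onto the sets $\{\ord\zeta_n=k_n\}$ converge strongly to $1$. Now consider the compact open subgroup of $H^2$ on which all $s_n,t_n$ lie in $1+3\Z_3$. There $\ord\zeta_n=\ord(1+s_n+t_n)$, and $1+s_n+t_n$ is uniformly distributed in $3\Z_3$. So each of these sets occupies at most $2/3$ of the subgroup, a contradiction.
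\end{proof}

\end{document}
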